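\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal Bandwidth for Calibrated Two-Photon Waveguide-QED Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequency-domain simulations of waveguide QED keep a finite window of photonic modes and adjust the Hamiltonian to compensate for the discarded ones. For two photons, the existing calibration tunes two parameters and has been compared with theory only for monochromatic inputs. In this work, we determine how narrow the window can be. Consider an emitter of linewidth $\gamma$, near-resonant photons of half-bandwidth $B\le\gamma$, and a tolerance $\eps$ fine enough to resolve the nonlinear response. We prove that the smallest half-width reproducing the counting statistics of all two-photon inputs is $\ell^{3/4}(\ell+\gamma)^{1/4}$ up to absolute constants, where $\ell=B\log(1/\eps)$. It is attained by mode-dependent couplings that correct the linear and nonlinear responses together. The error then decreases exponentially with the bandwidth, whereas no two-parameter calibration does better than its inverse cube. We also prove that the existing calibration reaches third order for non-monochromatic pulses. The results are analytical and concern the limit of a long waveguide.
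\end{abstract}

\begin{IEEEkeywords}
Quantum Optics, Waveguide-QED, Numerical Simulation, Renormalization, Two-Photon Scattering
\end{IEEEkeywords}

\section{Introduction}

An emitter coupled to a one-dimensional waveguide makes traveling photons interact, which is one reason for the interest of waveguide quantum electrodynamics (QED) in quantum information~\cite{roy,sheremet}. Its dynamics can be simulated in the time domain~\cite{wqedjl,kiilerich}, or by propagating the amplitudes of a set of frequency modes~\cite{havukainen,ps1}. In the second approach, the dimension of the two-photon state grows as the square of the retained bandwidth, so the window should be as narrow as the required accuracy allows.

Discarding modes changes the response of the emitter. Cutoff errors were estimated by Zwolak~\cite{zwolak}. Trivedi, Malz and Cirac bounded them rigorously for general finite-time dynamics, with a term decaying as the inverse square root of the cutoff~\cite{trivedi}. They can be reduced by treating the omitted modes perturbatively~\cite{nikolopoulos}, by adding dispersive counterterms~\cite{choi}, or by recalibrating the single-photon response~\cite{ps1}.

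The closest work is that of Piron and Soeda~\cite{ps2}, who applied a calibration of the emitter frequency and decay rate to two-photon scattering. They found numerically that the monochromatic coincidence probability is recovered within $5\%$ on a reduced window. For broader pulses they checked consistency between windows, and they noted that the two-photon kernel is not explicitly renormalized. This leaves three questions open: how accurate the calibration is for general pulses, whether the nonlinear response can be calibrated too, and what bandwidth is ultimately necessary.

In this work, we answer these questions for the same Markovian benchmark. The calibration of Ref.~\cite{ps2} is third-order accurate, and every two-parameter calibration needs a half-width $\Lambda\gtrsim B\eps^{-1/3}$ to reach a worst-case error $\eps$ on photons of half-bandwidth $B$. Calibrating the coupling of each mode lowers this requirement to
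\begin{equation}
\Lambda\asymp\ell^{3/4}(\ell+\gamma)^{1/4},\qquad \ell=B\log(1/\eps),
\label{eq:law}
\end{equation}
and no choice of couplings does better. Section~\ref{sec:theory} defines the model and the accuracy criterion. Section~\ref{sec:flat} analyzes the two-parameter calibration. Section~\ref{sec:new} gives the new prescription, states its optimality and discusses its limitations. Proofs are in the appendices.

\section{Theoretical considerations}
\label{sec:theory}

\subsection{Hamiltonian description}

We measure frequencies from the center of the window $W=[-\Lambda,\Lambda]$. The incoming photons lie in the \emph{input band} $[-B,B]$, with $B\le\Lambda$. The physical two-level system (TLS) has frequency $\omega_A$ and decay rate $\gamma\equiv\gamma_A$. For a waveguide of length $L$, the simulator is
\begin{align}
H={}&\sum_{\alpha,n}\omega_n a_{\alpha n}^\dagger a_{\alpha n}+\omega_0\ket e\bra e\nonumber\\
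&+i\sum_{\alpha,n}g_n\big[a_{\alpha n}\ket e\bra g-\mathrm{h.c.}\big],
\label{eq:H}
\end{align}
where $\alpha$ labels the two directions, $g_n$ is real and $\omega_n=2\pi n/L\in W$.

To isolate the effect of the window, we work at $L\to\infty$. The measure $2\sum_n g_n^2\delta_{\omega_n}$ is then replaced by a finite positive measure $J$ on $W$. A point mass in $J$ represents a single mode of finite coupling. A \emph{calibration} is any pair $(\omega_0,J)$. The \emph{flat} calibrations of Ref.~\cite{ps2} have $g_n^2=\gamma_0/2L$, so that $J$ has constant density $\gamma_0/2\pi$.

For a measure $\mu$, write $\cG\mu(z)=\int d\mu(y)/(z-y)$. Real arguments denote limits from above, and we identify densities with their measures. The atomic Green function and the pair propagator are
\begin{equation}
G=\frac1{z-\omega_0-\cG J}=\cG\rho,\qquad \Pi=\cG(\rho*\rho),
\label{eq:G}
\end{equation}
where $\rho$ is the spectral measure of $\ket e$ and $*$ denotes convolution. Their physical counterparts are
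\begin{equation}
G_A=\frac1{z-z_A},\quad \Pi_A=\frac1{z-2z_A},\quad z_A=\omega_A-\frac{i\gamma}2,
\end{equation}
and $\rho_A=-\im G_A/\pi$ is a Lorentzian.

We will design $\rho$ and deduce the couplings from it. Let $\tilde\rho$ be a positive measure on $W$ of mass $1/Z$, and put $G=Z\cG\tilde\rho$. The function $1/G$ has positive imaginary part in the upper half-plane, is real analytic on $\mathbb R\setminus W$, and behaves as $z$ at infinity. Its Herglotz representation is therefore of the form~\eqref{eq:G}, with
\begin{equation}
\omega_0=Z\!\int\! y\,d\tilde\rho,\qquad
dJ=\lim_{\eta\downarrow0}\frac1\pi\im\frac{dx}{G(x+i\eta)} .
\label{eq:inverse}
\end{equation}
The limit is taken weakly, and $J$ is supported in $W$. Throughout, we write $\tilde\rho=\rho/Z$, $\tilde G=G/Z$ and $\tilde\Pi=\Pi/Z^2$.

\subsection{Scattering amplitudes}

Only the even combination of the two directions couples to the TLS. One even photon acquires the phase $s=G/\overline G$. Two even photons conserve their total frequency $E$. At fixed $E$, the scattering operator acts on $\psi_E(k)=\psi(k,E-k)$ as
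\begin{equation}
\begin{split}
(S_E\psi_E)(p)={}&s(p)s(E-p)\psi_E(p)\\
&+\int T_E(p,k)\psi_E(k)\,dk,
\end{split}
\label{eq:S}
\end{equation}
where
\begin{equation}
T_E(p,k)=2\pi i\,\frac{f(p)f(E-p)f(k)f(E-k)}{\Pi(E)}
\label{eq:T}
\end{equation}
and $f=(-\im G/\pi)^{1/2}\,G/|G|$. These expressions are known: they follow from treating the TLS as a hard-core boson~\cite{shi,tffv}, as recalled in Appendix~\ref{app:scatt}. With $G_A$ and $\Pi_A$ they give the solution $S_A$ of Shen and Fan~\cite{shenfan}. They are unchanged when $(G,\Pi)$ is replaced by $(\tilde G,\tilde\Pi)$, for any $Z>0$.

\subsection{Benchmark methodology}

We compare three long-time probabilities: the coincidence probability $\mathcal C$ used in Refs.~\cite{ps2,roulet}, and the probabilities $\mathcal P_{LL}$ and $\mathcal P_{RR}$ that both photons leave to the left or to the right. A truncated model can have bound states, so an excitation may remain in the TLS. We assign it to each direction with probability $1/2$. Appendix~\ref{app:readout} shows that discarding it leads to the same bandwidth law.

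Let $\Err(\psi)$ be the largest absolute error in these probabilities for the input $\psi$. We set $\Err=\sup_\psi\Err(\psi)$, over all normalized two-photon states in the input band. Any pulse shapes, directions and entanglement are allowed. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

\begin{lemma}
\label{lem:crit}
(a) With incoming and outgoing frequencies restricted to the input band, $\|s-s_A\|_\infty\le3\Err$ and $\|S-S_A\|\le2\Err$.

(b) Suppose that, for some $Z>0$ and $\delta\le1/2$,
\begin{equation}
\begin{aligned}
|\tilde G-G_A|&\le\delta\,|\im G_A|&&\text{on }[-B,B],\\
|\tilde\Pi-\Pi_A|&\le\delta\,|\Pi_A|&&\text{on }[-2B,2B].
\end{aligned}
\label{eq:crit}
\end{equation}
Then $\Err\le C\delta$.
\end{lemma}

The proof is in Appendix~\ref{app:scatt}. The physical probabilities include photons scattered inelastically out of the window. They nevertheless depend only on in-band amplitudes, because the direction of a photon is set by interference with the unscattered odd component.

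\section{Finite frequency window effects}
\label{sec:flat}

\subsection{Accuracy of the two-parameter calibration}

For a flat coupling, $\cG J=\gamma_0(\kappa-i/2)$ in the upper half-plane, with $\kappa(z)=\pi^{-1}\operatorname{artanh}(z/\Lambda)$. In this notation, Algorithm~1 of Ref.~\cite{ps2} solves
\begin{equation}
\omega_A=\omega_0+\gamma\kappa(\omega_0),\qquad
\gamma/\gamma_0=1+\gamma\kappa'(\omega_0).
\label{eq:ps}
\end{equation}

\begin{proposition}
\label{prop:flat}
(a) Fix $\omega_A$, $\gamma$ and $B$, and let $p_\psi$ be the probability density of the total frequency in $\psi$. For large $\Lambda$, the calibration~\eqref{eq:ps} satisfies
\[
\Err(\psi)\le C(\omega_A,\gamma,B)\,(1+B\|p_\psi\|_\infty)\,\Lambda^{-3}.
\]

(b) If $B\le\gamma$ and $|\omega_A|\le\gamma$, every flat calibration has $\Err\ge c(B/\Lambda)^3$.
\end{proposition}

The proof is in Appendix~\ref{app:flat}. Part (a) justifies the use of Eq.~\eqref{eq:ps} beyond the monochromatic limit. Part (b) shows that no further tuning of $(\omega_0,\gamma_0)$ gives a higher order in the worst case.

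\subsection{Emergence of a pair correction}

Write $\delta\rho=\tilde\rho-\rho_A$ and $\delta G=\cG\delta\rho$. Expanding the convolution in Eq.~\eqref{eq:G} gives the exact identity
\begin{equation}
(\tilde\Pi-\Pi_A)(E)=2\,\delta G(E-z_A)+\cG(\delta\rho*\delta\rho)(E).
\label{eq:split}
\end{equation}
The first term is a single-excitation error. The second involves pairs of large opposite frequencies, and it survives even when $\delta G$ is negligible near the resonance. For example, if $\omega_A=0$ and $\delta\rho$ is even and square integrable, then
\begin{equation}
-\im\cG(\delta\rho*\delta\rho)(0)=\pi\!\int\!\delta\rho^2\ge\pi\!\int_{|y|>\Lambda}\!\rho_A^2
\end{equation}
whenever $\tilde\rho$ is supported in $W$. The right side behaves as $\gamma^2/(6\pi\Lambda^3)$ at large $\Lambda$. We cancel this term by making the spectrum asymmetric.

\section{Calibration prescription for exponentially accurate simulations}
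\label{sec:new}

Assume $|\omega_A|\le\gamma$. Fix an integer $M\ge1$ and a small absolute constant $w\le1/4$. We choose the unit of frequency so that
\begin{equation}
2B\le w/(2eM),
\label{eq:unit}
\end{equation}
and put $I=[-1,1]$. Our aim is Eq.~\eqref{eq:crit} with $\delta=Ce^{-M}$.

\subsection{Single-excitation corrections}

We first replace distant spectral weight by a density near the input band. The tool is a quenching function, in the spirit of the Carleman--Goluzin--Krylov formulas~\cite{aizenberg}. For $z\notin[-w,w]$, let $\sigma(z)=(1-w^2/z^2)^{1/2}$ with $\re\sigma>0$, and define
\begin{equation}
\begin{gathered}
q=(1+\sigma)^{-2}(1+\sigma/M)^{-M},\\
m(z)=\int_1^2\chi(t)\,q(tz)\,dt,
\end{gathered}
\label{eq:m}
\end{equation}
where $\chi(t)=30(t-1)^2(2-t)^2$ has integral one. For a finite real measure $\mu$ supported on $|y|\ge1/2$, set
\begin{equation}
\begin{gathered}
\varphi_\mu=\cG(\mu/m),\qquad
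K\mu=\pi^{-1}\varphi_\mu\,\im m\;\one_{[-w,w]},\\
\|\mu\|_*=\Big|\int\frac{d\mu}{y}\Big|+w\int\frac{d|\mu|}{y^2}.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:K}
One has $\cG(\mu-K\mu)=m\varphi_\mu$. With $C$ independent of $M$ and $w$, $\|K\mu\|_\infty\le C\|\mu\|_*$, and
\[
|\cG(\mu-K\mu)|\le Ce^{-M}\|\mu\|_*\quad\text{on }[-2B,2B].
\]
\end{lemma}

Thus $\mu-K\mu$ can be added to the spectral measure with almost no effect on single photons. For a measure $\nu$ with bounded density on $I$, we also define
\begin{equation}
P\nu=\nu\one_I+K(\nu\one_{I^c}).
\end{equation}
This is a density on $I$ whose transform is almost that of $\nu$ on $[-2B,2B]$.

\subsection{Two-excitation corrections}

Place a point mass $A$ at $-\Omega$ and a density $v(\cdot-\Omega)$ near $+\Omega$, where $v\in L^\infty(I)$. Lemma~\ref{lem:K} hides both from single photons. Their cross term in $\tilde\rho*\tilde\rho$ is exactly $2Av$, which lies at low total frequency. It can therefore cancel the remaining pair error $R(v)$, provided that
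\begin{equation}
v=-\frac{1}{2A}\,PR(v).
\label{eq:fp}
\end{equation}
The difficulty is to solve this equation with $\tilde\rho\ge0$. We use two constructions, according to the size of $\gamma$ in the chosen unit.

\subsubsection{Narrow window (large $\gamma$)}
Let $\lambda$ be either $\rho_A$ or $\rho_A*\rho_A$. Choose a constant density $\beta\ge0$ on $[1/2,1]$ or on $[-1,-1/2]$ such that $\int\beta/y=\int_{I^c}\lambda/y$, and put
\begin{equation}
\lambda^\flat=\lambda\one_I+\beta+K(\lambda\one_{I^c}-\beta).
\label{eq:flatrep}
\end{equation}
Take $\Omega=C_1\gamma^{1/4}$, $\Lambda=\Omega+1$ and $A^2=\frac12\int(\rho_A*\rho_A)^\flat$. With $v_0=(\rho_A*\rho_A)^\flat/2A$, define
\begin{equation}
\begin{aligned}
\mu&=A\delta_{-\Omega}+(v_0+v)(\cdot-\Omega),\\
\tilde\rho&=\rho_A^\flat+\mu-K\mu,\\
R(v)&=\tilde\rho*\tilde\rho-(\rho_A*\rho_A)^\flat-2Av.
\end{aligned}
\label{eq:narrow}
\end{equation}

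\subsubsection{Wide window (small $\gamma$)}
Take a large constant $\Omega$, $\Lambda=\Omega^2$ and $A=\gamma\Omega^{-3/2}$. Define
\begin{equation}
\begin{aligned}
\mu&=A\delta_{-\Omega}+v(\cdot-\Omega)-\rho_A\one_{W^c},\\
\tilde\rho&=\rho_A+\mu-K\mu,\\
R(v)&=\delta\rho*\delta\rho+2r_\mu-2Av.
\end{aligned}
\label{eq:wide}
\end{equation}
The density $r_\mu=-\im Y/\pi$ accounts for the first term of Eq.~\eqref{eq:split}, through
\begin{equation}
Y(z)=[m(z-z_A)-m(z)+z_Am'(z)]\,\varphi_\mu(z-z_A).
\label{eq:Y}
\end{equation}

\subsection{Accuracy and minimal bandwidth}

Algorithm~\ref{alg} collects these steps. Its absolute constants $C_0$ and $\gamma_-<1<\gamma_+$ are fixed in Appendix~\ref{app:upper}, together with $w$, $C_1$ and the constant $\Omega$ of the wide case.

\begin{algorithm}
\caption{Two-photon calibration}
\label{alg}
\begin{algorithmic}[1]
\Require $\omega_A$, $\gamma$, input half-bandwidth $B$, tolerance $\eps$
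\Ensure Calibration $(\omega_0,J)$
\State Set $M=\lceil\log(C_0/\eps)\rceil$ and $u=4eMB/w$
\State If $\gamma/u<\gamma_+$, multiply $u$ by $\gamma_+/\gamma_-$
\State Take $u$ as the unit of frequency
\State Use Eq.~\eqref{eq:narrow} if $\gamma\ge\gamma_+$, and Eq.~\eqref{eq:wide} if $\gamma\le\gamma_-$
\State Solve Eq.~\eqref{eq:fp} by iteration from $v=0$
\State \Return $(\omega_0,J)$ given by Eq.~\eqref{eq:inverse}
\end{algorithmic}
\end{algorithm}

We now return to physical units, with $\ell=B\log(1/\eps)$.

\begin{theorem}
\label{thm:upper}
Let $|\omega_A|\le\gamma$, $B>0$ and $0<\eps\le1/2$. The iteration in Algorithm~\ref{alg} contracts by a factor of at least two per step. The resulting calibration has $\Err\le\eps$ and
\[
\Lambda\le C\,\ell^{3/4}(\ell+\gamma)^{1/4}.
\]
Moreover, $J$ is supported on at most two intervals of total length $C\ell$ and at most two isolated frequencies.
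\end{theorem}

\begin{theorem}
\label{thm:lower}
Let $|\omega_A|\le\gamma$, $B\le\gamma$ and $0<\eps\le\min\{1/2,(B/\gamma)^2\}$. Every calibration with $\Err\le\eps$ has
\[
\Lambda\ge c\,\ell^{3/4}(\ell+\gamma)^{1/4}.
\]
\end{theorem}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. The in-band nonlinear term has size $B/\gamma$, so the condition on $\eps$ ensures that it is resolved. An off-center window containing the input band lies inside $[-2\Lambda,2\Lambda]$, so moving the window gains at most a factor of two in Theorem~\ref{thm:lower}. Theorem~\ref{thm:upper} also covers larger detunings, after enlarging the input band to one centered on the resonance.

Three consequences follow. First, at fixed $B\le\gamma$, the optimal error at large $\Lambda$ is $\exp[-\Theta(\Lambda/B)]$, with constants independent of the linewidth. Second, the nonlinear response can be captured by a window much narrower than the linewidth. For $B\ll\gamma$ and $\eps=(B/\gamma)^3$, flat couplings require $\Lambda\ge c\gamma$, whereas the optimum is of order $\gamma^{1/4}[B\log(\gamma/B)]^{3/4}$. Third, uncoupled modes outside the input band can be dropped. At a given mode spacing $2\pi/L$, the two-photon dimension then scales as $(LB)^2\log^2(1/\eps)$, against at least $(LB)^2\eps^{-2/3}$ for flat couplings.

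Informally, the exponent $1/4$ has the following origin. Accuracy $\eps$ on the input band forces $\tilde G$ and $\tilde\Pi$ to follow their physical values up to the scale $\ell$. For $\ell\ll\gamma$, the condition on $\tilde G$ limits the spectral weight in the window to about $\Lambda^2/(\gamma\ell)$. The condition on $\tilde\Pi$ demands a pair weight $\ell/\gamma$, which cannot exceed the square of this number.

\subsection{Limitations and discussion}

The constants in Theorem~\ref{thm:upper} have not been optimized, and we report no simulations. We therefore claim no gain at the $5\%$ tolerance of Ref.~\cite{ps2}, where Eq.~\eqref{eq:ps} remains the simpler choice. The theorems control the error caused by the window. Finite length, finite duration and time stepping add separate errors, and the shaped couplings may need a larger $L$ than flat ones.

The calibration reproduces counting statistics and in-band amplitudes, but not the fluorescence spectrum outside the input band. The lower bound concerns the Hamiltonians~\eqref{eq:H}. It does not constrain dissipative or time-dependent descriptions such as Ref.~\cite{kiilerich}.

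\section{Conclusion}

\subsection{Summary of contributions}
The results of this paper are:
\begin{enumerate}[label=(\roman*)]
\item A third-order error bound for the calibration of Ref.~\cite{ps2} on non-monochromatic pulses, and a proof that flat couplings cannot exceed this order in the worst case.
\item A calibration of both the linear and the nonlinear response, which converges exponentially and uniformly over two-photon inputs.
\item A matching lower bound for arbitrary couplings, which establishes Eq.~\eqref{eq:law}.
\end{enumerate}

\subsection{Future work}
Optimizing the couplings numerically on a finite grid would show at which tolerance they overtake the flat calibration. The optimal bandwidth for three or more photons, and for several emitters, remains open.

\appendices

\section{Scattering amplitudes and counting statistics}
\label{app:scatt}

\subsection{Origin of the scattering formula}

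Let $H_1$ be the even one-excitation Hamiltonian, with the factor $i$ absorbed into $\ket e$. Let $j$ be the density of the absolutely continuous part of $J$. The incoming eigenstate of frequency $k$ has atomic amplitude $\sqrt{j(k)}\,G(k)=f(k)$ and scattering phase $1-2\pi i\,jG=G/\overline G$.

The even two-excitation Hamiltonian is the compression of $H_2=H_1\otimes1+1\otimes H_1$ to the symmetric states orthogonal to $\ket{ee}$. With $\mathcal R=(z-H_2)^{-1}$, its resolvent is
\[
\mathcal R-\mathcal R\ket{ee}\bra{ee}\mathcal R/\Pi(z),\qquad \Pi=\bra{ee}\mathcal R\ket{ee}.
\]
The transition operator relative to $H_2$ is thus $-\ket{ee}\bra{ee}/\Pi$. Its matrix elements between products of scattering states give Eq.~\eqref{eq:T}. Both the one-photon coupling and the compression are finite-rank perturbations. Their wave operators therefore exist, are complete and obey the chain rule, and the stationary formulas hold for almost every energy~\cite{yafaev}.

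\subsection{Proof of Lemma~\ref{lem:crit}}

Let $X$ equal $+1$ on right-movers, $-1$ on left-movers and $0$ on $\ket e$. The three probabilities sum to one, and
\[
\langle X\otimes X\rangle=1-2\mathcal C,\qquad
\langle X\otimes1\rangle=\mathcal P_{RR}-\mathcal P_{LL}.
\]
The operator $X$ exchanges even ($+$) and odd ($-$) photons. Odd photons propagate freely, and every input component other than $\psi_{++}$ becomes a free photon state in norm. Hence, at long times,
\begin{equation}
\begin{aligned}
\tfrac12\langle X\otimes X\rangle={}&\re\langle\psi_{--},S\psi_{++}\rangle\\
&+\re\langle s_2\psi_{-+},s_1\psi_{+-}\rangle,\\
\tfrac12\langle X\otimes1\rangle={}&\re\langle s_2\psi_{-+},S\psi_{++}\rangle\\
&+\re\langle\psi_{--},s_1\psi_{+-}\rangle,
\end{aligned}
\label{eq:count}
\end{equation}
where $s_1$ and $s_2$ multiply by $s$ in the first and second variable. Only in-band matrix elements appear.

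For (a), first take $\psi_{++}=\phi/\sqrt2$ and $\psi_{--}=\phi'/\sqrt2$, with $\phi,\phi'$ normalized and symmetric. This gives $|\re\langle\phi',(S-S_A)\phi\rangle|\le2\Err$. Next, for a normalized one-photon amplitude $\phi$, take $\psi_{+-}=\psi_{-+}=\phi\otimes\phi/2$ and $\psi_{--}=e^{i\vartheta}\phi\otimes\phi/\sqrt2$. Varying $\vartheta$ gives $|\int(s-s_A)|\phi|^2|\le2\sqrt2\,\Err$. Concentrating $\phi$ at Lebesgue points proves the bound on $s$.

For (b), compute $f$ from $\tilde G$. Equation~\eqref{eq:crit} implies that $s/s_A$, $f/f_A$ and $\tilde\Pi/\Pi_A$ equal $1+O(\delta)$. Hence $|T_E-T_{A,E}|\le C\delta|T_{A,E}|$ pointwise in the band. The Hilbert--Schmidt norm of $T_{A,E}$ is at most $2\pi(\rho_A*\rho_A)(E)/|\Pi_A(E)|\le2$. Thus $\|S_E-S_{A,E}\|\le C\delta$ in the band for each $E$, and Eq.~\eqref{eq:count} concludes the proof.

\section{Error of flat calibrations}
\label{app:flat}

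\subsection{Proof of Proposition~\ref{prop:flat}(a)}

Here $B=1$, and constants may depend on $\omega_A$ and $\gamma$. Since $\kappa$ is odd and increasing on $(-\Lambda,\Lambda)$, Eq.~\eqref{eq:ps} has a unique root, and $|\omega_0|\le|\omega_A|$. With $Z=\gamma/\gamma_0$, substitution gives $1/\tilde G=z-z_A-\gamma\theta$, where
\[
\theta(z)=\kappa(z)-\kappa(\omega_0)-\kappa'(\omega_0)(z-\omega_0).
\]
We have $|\theta|\le C(1+|z|)^3\Lambda^{-3}$ for $|z|\le\Lambda/2$, and $|\theta|\le|\kappa|+C|z|/\Lambda$ elsewhere. Put $\eta=\Lambda^{-6}$. At points of the closed upper half-plane at distance at least $\eta$ from $\pm\Lambda$, one has $|\kappa|\le C\log\Lambda$. For large $\Lambda$ it follows that $\gamma|\theta|\le|z-z_A|/2$ there, and so
\begin{equation}
|\delta G|\le2\gamma|\theta|/|z-z_A|^2 .
\label{eq:dG}
\end{equation}
In particular, $\delta G=O(\Lambda^{-3})$ on bounded sets.

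It remains to bound the last term of Eq.~\eqref{eq:split}. Write $\delta\rho=\nu_1+\nu_2$, where $\nu_2$ is the part within $\eta$ of $\pm\Lambda$. Since $Z\ge1$, the total variation of $\delta\rho$ is at most $2$. Integrating the square of Eq.~\eqref{eq:dG}, with $x=\Lambda y$ for $|x|\ge\Lambda/2$, gives $\|\nu_1\|_2^2\le C\Lambda^{-3}$. With $\hat\nu_1(t)=\int e^{-ixt}d\nu_1$, Plancherel's theorem yields
\[
|\cG(\nu_1*\nu_1)|\le\int_0^\infty|\hat\nu_1|^2dt=\pi\|\nu_1\|_2^2\le C\Lambda^{-3}.
\]

The inequality $\tilde\rho([x-\eta,x+\eta])\le2\eta|\tilde G(x+i\eta)|$ shows that $\nu_2$ has total variation $O(\eta)$. The same then holds for $2\nu_1*\nu_2+\nu_2*\nu_2$. We apply to this measure Kolmogorov's inequality $|\{|\cG\nu|>t\}|\le C\|\nu\|/t$~\cite{garnett}. Its transform exceeds $\Lambda^{-3}$ only on a set of measure $O(\Lambda^{-3})$.

Off this set, the proof of Lemma~\ref{lem:crit}(b) gives $\|S_E-S_{A,E}\|=O(\Lambda^{-3})$. On it, the norm is at most $2$, so its contribution to Eq.~\eqref{eq:count} is $O(\|p_\psi\|_\infty\Lambda^{-3})$.

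\subsection{Proof of Proposition~\ref{prop:flat}(b)}

Since $B\le\Lambda$, we may assume that $\Err$ is below a small absolute constant. This excludes $\gamma_0=0$. On the band, $s=e^{-2i\xi}$ with
\[
\cot\xi=2(x-\omega_0)/\gamma_0-2\kappa(x),
\]
while $\cot\xi_A=2(x-\omega_A)/\gamma\in[-4,4]$. Lemma~\ref{lem:crit}(a) gives $|\cot\xi-\cot\xi_A|\le C\Err$, so $\kappa$ is within $C\Err$ of an affine function. A third finite difference of step $B/2$ annihilates affine functions. Applied to $\kappa$, it is at least $(B/2)^3\min\kappa'''=B^3/(4\pi\Lambda^3)$. This proves the claim.

\section{Convergence of the calibration}
\label{app:upper}

All constants in this appendix are independent of $M$.

\subsection{Proof of Lemma~\ref{lem:K}}

For $n\ge1$, the inequality $\re\sigma>0$ gives
\[
|1+\sigma/n|^2\ge1+|\sigma|^2/n^2\ge\max\{1,w^2/(n|z|)^2\}.
\]
Consequently,
\begin{equation}
|q(z)|\le\min\{1,|z|/w\}^2\min\{1,M|z|/w\}^M.
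\label{eq:q}
\end{equation}
Thus $|m|\le1$, and $|m|\le e^{-M}$ for $|z|\le2B$ by Eq.~\eqref{eq:unit}. For real $|y|>w$ we have $0<\sigma\le1$, so $m(y)\ge1/(4e)$.

For fixed real $|y|\ge1/2$, the function $[1-m(z)/m(y)]/(z-y)$ is bounded and analytic off $[-w,w]$, and vanishes at infinity. It is therefore the Cauchy transform of its jump, the density $\im m(x)/[\pi m(y)(x-y)]$. Integrating against $\mu$ gives $\cG\mu-m\varphi_\mu=\cG K\mu$.

The Schwarz lemma at infinity gives $|m(y)-m(\infty)|\le2w/|y|$. For $|z|\le w$ it follows that
\[
\Big|\frac1{m(y)(z-y)}+\frac1{m(\infty)y}\Big|\le\frac{Cw}{y^2}.
\]
Hence $|\varphi_\mu(z)|\le C\|\mu\|_*$, which gives both bounds of the lemma.

\subsection{Fixed-point argument}

Let $N(\nu)=\|\nu\|_{L^\infty(I)}+\int_{I^c}d|\nu|/|y|$. By Lemma~\ref{lem:K}, $\|P\nu\|_\infty\le CN(\nu)$. In both constructions, $\Phi(v)=-PR(v)/2A$ is a polynomial map of degree two on $L^\infty(I)$. We will find $V$ such that
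\begin{equation}
\|\Phi(v)\|_\infty\le V/2\quad\text{whenever }\|v\|_\infty\le2V.
\label{eq:ball}
\end{equation}
For a quadratic map, $D\Phi(v)h=[\Phi(v+Vh)-\Phi(v-Vh)]/2V$. Equation~\eqref{eq:ball} therefore gives $\|D\Phi(v)\|\le1/2$ for $\|v\|_\infty\le V$, and $\Phi$ is a contraction of that ball. At its fixed point $2Av+R=R-PR$, so
\begin{equation}
|\cG(2Av+R)|\le Ce^{-M}N(R)\quad\text{on }[-2B,2B].
\label{eq:res}
\end{equation}

\subsection{Narrow window}

Let $\gamma\ge1$. Both Lorentzians $\lambda$ satisfy $\lambda\le C/\gamma$ everywhere and $\lambda\ge c/\gamma$ on $I$. They also satisfy
\[
|\lambda(y)-\lambda(-y)|\le C\min\{|y|/\gamma^2,\gamma/y^2\}.
\]
Thus $|\int_{I^c}\lambda/y|\le C/\gamma$, and $\beta\le C/\gamma$. The choice of $\beta$ removes the first term of $\|\cdot\|_*$, so $\|\lambda\one_{I^c}-\beta\|_*\le Cw/\gamma$. We now fix $w$ small enough that Lemma~\ref{lem:K} gives
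\begin{equation}
\begin{gathered}
c/\gamma\le\lambda^\flat\le C/\gamma\quad\text{on }I,\\
|\cG(\lambda-\lambda^\flat)|\le Ce^{-M}/\gamma\quad\text{on }[-2B,2B].
\end{gathered}
\label{eq:rep}
\end{equation}
Then $A\asymp\gamma^{-1/2}$, $v_0\asymp\gamma^{-1/2}$ on $I$, and $\int v_0=A$.

Take $V=\gamma^{-3/4}$, $\|v\|_\infty\le2V$ and $C_1\ge4$. Because $\int v_0=A$, the leading contributions to $\int d\mu/y$ cancel. This leaves
\begin{equation}
\|\mu\|_*\le C(A/\Omega^2+V/\Omega)\le C/(C_1\gamma).
\label{eq:mustar}
\end{equation}
For large $C_1$, the density $\rho_c=\rho_A^\flat-K\mu$ therefore lies between $0$ and $C/\gamma$ on $I$. With $b=(v_0+v)(\cdot-\Omega)$,
\[
R=\rho_c*\rho_c+2\rho_c*\mu+A^2\delta_{-2\Omega}+b*b.
\]
The first term is supported in $[-2,2]$ and bounded by $C/\gamma^2$. The others are supported on $|y|\ge\Omega/2$ and have total variation at most $C/\gamma$. Hence
\[
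\begin{gathered}
N(R)\le C(\gamma^{-2}+\gamma^{-5/4}/C_1),\\
\|\Phi(v)\|_\infty\le C(\gamma^{-3/2}+V/C_1).
\end{gathered}
\]
Equation~\eqref{eq:ball} holds once $C_1$ is large and $\gamma\ge\gamma_+$, with $\gamma_+$ large. Increasing $\gamma_+$ also ensures $v_0\ge V$. At the fixed point, $\tilde\rho$ is thus positive and supported in $W$. Equations~\eqref{eq:res}--\eqref{eq:mustar} bound both errors in Eq.~\eqref{eq:crit} by $Ce^{-M}/\gamma$. Since $|\im G_A|$ and $|\Pi_A|$ are at least $c/\gamma$ on $I$, that equation holds with $\delta=Ce^{-M}$.

\subsection{Wide window}

The value of $w$ is now fixed. For $n\le2$, integration by parts in Eq.~\eqref{eq:m} gives
\[
z^nm^{(n)}(z)=(-1)^n\int_1^2(t^n\chi)^{(n)}q(tz)\,dt.
\]
By Eq.~\eqref{eq:q}, $|m''(z)|\le C(1+|z|)^{-2}$ in the upper half-plane, and $|m'|\le Ce^{-M}$ on $[-2B,2B]$.

Take $\gamma\le1/2$, $\Omega\ge4$, $V=\gamma\Omega^{-9/4}$ and $\|v\|_\infty\le2V$. The tail $\rho_t=\rho_A\one_{W^c}$ has mass $O(\gamma\Omega^{-2})$ and height $O(\gamma\Omega^{-4})$. Hence $\mu$ has total variation $O(A)$ and is supported on $|y|\ge\Omega-1$. In particular, $\|K\mu\|_\infty\le CA/\Omega$.

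The terms of $\delta\rho*\delta\rho-2Av$ are of three kinds:
\begin{itemize}
\item $\rho_t*\rho_t$, for which $N\le C\gamma^2\Omega^{-4}=CA^2/\Omega$;
\item $K\mu*K\mu$, which is supported in $I$ and bounded by $CA^2/\Omega^2$;
\item all the others, which are supported on $|y|\ge\Omega/2$ and have total variation $O(A^2)$.
\end{itemize}

For $r_\mu$, Taylor's theorem and $|z_A|\le2\gamma$ give
\[
|Y(z)|\le C\gamma^2(1+|z|)^{-2}\,|\varphi_\mu(z-z_A)|.
\]
The function $Y$ is analytic in the upper half-plane, continuous up to the axis and $O(|z|^{-2})$, so $Y=\cG r_\mu$. The factor $\varphi_\mu(x-z_A)$ is $O(A)$ on $I$. By Minkowski's inequality, its $L^2(\mathbb R)$ norm is $O(A\gamma^{-1/2})$. The Cauchy--Schwarz inequality then gives $N(r_\mu)\le CA\gamma^{3/2}$. Altogether,
\[
\begin{gathered}
N(R)\le C(A^2/\Omega+A\gamma^{3/2}),\\
\|\Phi(v)\|_\infty\le C(\gamma\Omega^{-5/2}+\gamma^{3/2}).
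\end{gathered}
\]
Equation~\eqref{eq:ball} follows by first fixing $\Omega$ large, and then taking $\gamma\le\gamma_-$ with $\gamma_-$ small.

For large $\Omega$, we also have $\rho_A\ge c\gamma\ge|K\mu|$ on $I$, and $\rho_A\ge c\gamma\Omega^{-2}\ge V$ on $\Omega+I$. At the fixed point, $\tilde\rho$ is therefore positive and supported in $W$.

Since $\delta G=m\varphi_\mu$, we have $|\delta G|\le Ce^{-M}\gamma$ on the input band, where $|\im G_A|\ge c\gamma$. Equations~\eqref{eq:split} and~\eqref{eq:Y} give
\[
\tilde\Pi-\Pi_A=2(m-z_Am')\,\varphi_\mu(\cdot-z_A)+\cG(2Av+R).
\]
This is $O(e^{-M})$ on $[-2B,2B]$, where $|\Pi_A|\ge c$. Equation~\eqref{eq:crit} again holds with $\delta=Ce^{-M}$.

\subsection{End of the proof of Theorem~\ref{thm:upper}}

The unit $u$ of Algorithm~\ref{alg} satisfies Eq.~\eqref{eq:unit}, places $\gamma$ in one of the two regimes, and is at most $C\ell$. For large $C_0$, Lemma~\ref{lem:crit}(b) gives $\Err\le\eps$. In physical units, $\Lambda\le Cu^{3/4}\gamma^{1/4}$ in the narrow case and $\Lambda=\Omega^2u$ in the wide case.

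In the wide case, the whole window has length $O(\ell)$. In the narrow case, $1/G$ is real and meromorphic on the real axis outside $I\cup(\Omega+I)$. Its poles there are the zeros of $G$. Since $G$ decreases in each of the two gaps of the support of $\tilde\rho$, there are at most two. This proves the statement on the support of $J$.

\subsection{Discarding the residual TLS population}
\label{app:readout}

Suppose that the residual population is discarded and that the three probabilities are within $\eps$ of their physical values. That population is then at most $3\eps$, so $\Err\le4\eps$ and the lower bounds apply.

For the upper bound, spread $A\delta_{-\Omega}$ uniformly over $[-\Omega,-\Omega+\eta]$ after solving Eq.~\eqref{eq:fp}. On $I$, the density $R$ is a sum of convolutions of bounded functions of bounded variation, plus $2r_\mu$ in the wide case. These terms are Lipschitz, as is every density produced by $K$. By Eq.~\eqref{eq:fp}, $\tilde\rho$ is thus Lipschitz on $\Omega+(-\frac12,\frac12)$, and its Cauchy transform is continuous there. The changes in $\tilde G$ and $\tilde\Pi$ on $[-2B,2B]$ therefore vanish uniformly as $\eta\to0$. The new $\rho$ is absolutely continuous. By completeness of the wave operators and the Riemann--Lebesgue lemma, the TLS then relaxes fully, and the two conventions coincide.

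\section{Lower bound on the bandwidth}
\label{app:lower}

The scattering amplitudes do not determine $G$ and $\Pi$ directly, because factors $Ze^{\tau k}$ and $Z^2e^{\tau E}$ cancel in Eq.~\eqref{eq:T}. We first show that this is essentially the only freedom.

\subsection{From amplitudes to Green functions}

\begin{lemma}
\label{lem:rigid}
Under the hypotheses of Theorem~\ref{thm:lower}, and for $\eps$ below an absolute constant, there are $Z>0$ and a real $\tau$ with $|\tau|\le C/B$ such that
\[
\frac{\tilde G(x)}{e^{\tau x}G_A(x)}=1+O(\eps^{1/8}),\quad
\frac{\tilde\Pi(x)}{e^{\tau x}\Pi_A(x)}=1+O(\eps^{1/8}).
\]
Each estimate holds on a subset of $[-B/2,B/2]$ of measure at least $B/4$.
\end{lemma}

\begin{proof}
Set $B=1$ and $\delta=\sqrt\eps$, so that $\gamma\eps\le\delta$. Let $h_1=\log(G/G_A)$ and $h_2=\log(\Pi/\Pi_A)$, with $|\im h_n|\le\pi$. On the band, $\arg G_A$ stays away from $0$ and $-\pi$. Lemma~\ref{lem:crit}(a) thus gives $\im h_1=O(\eps)$ and $f^2/f_A^2=e^{h_1}(1+O(\eps))$.

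The same lemma gives $\|T_E-T_{A,E}\|\le8\eps$ in the band, for almost every $E$. This difference has rank at most two. Its trace norm, and hence the $L^1$ norm of its diagonal, is at most $16\eps$. As $|T_{A,E}(k,k)|\ge c/\gamma$, we obtain
\begin{equation}
\int\big|e^{h_1(k)+h_1(E-k)-h_2(E)}-1\big|\,dk\le C\delta .
\label{eq:pex}
\end{equation}
The integral runs over $|k|,|E-k|\le1$, an interval of length at least one when $|E|\le1$. In particular, $\im h_2=O(\delta)$ on $[-1,1]$.

The exponential Herglotz representation~\cite{ad} states that, up to a real constant,
\[
h_n(z)=\frac1\pi\int\Big(\frac1{y-z}-\frac y{1+y^2}\Big)\im h_n(y)\,dy .
\]
Write $h_n=h_n^{\rm in}+h_n^{\rm out}$, with $h_n^{\rm in}=\pi^{-1}\int_{-1}^1\im h_n\,dy/(y-z)$. The $L^2$ bound on the Hilbert transform gives $\|h_n^{\rm in}\|_2\le C\delta$. On $[-\frac12,\frac12]$, the function $h_n^{\rm out}$ is real and $C$-Lipschitz, because $|\im h_n|\le\pi$.

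On the square $|k|,|p|\le1/4$, consider
\[
D(k,p)=h_1^{\rm out}(k)+h_1^{\rm out}(p)-h_2^{\rm out}(k+p).
\]
By Eq.~\eqref{eq:pex} and Markov's inequality, $|D|\le C\sqrt\delta$ outside a set of area $C\sqrt\delta$. Since $D$ is Lipschitz, $|D|\le C\delta^{1/4}$ on the whole square.

Let $\log Z+\tau k$ be the affine function agreeing with $h_1^{\rm out}$ at $\pm1/4$, so that $|\tau|\le C$. Put $d(k)=h_1^{\rm out}(k)-\log Z-\tau k$. Subtracting $D(\frac{k+p}2,\frac{k+p}2)$ from $D(k,p)$ gives
\[
\big|d(k)+d(p)-2d(\tfrac{k+p}2)\big|\le C\delta^{1/4}.
\]
Choose the midpoint at a maximum of $|d|$, and $k$ at the nearer endpoint. Then $d(k)=0$, and $\max|d|\le C\delta^{1/4}$ follows. The bound on $D(E/2,E/2)$ now gives $h_2^{\rm out}(E)=2\log Z+\tau E+O(\delta^{1/4})$. Finally, Chebyshev's inequality shows that $|h_n^{\rm in}|\le C\delta$ outside a set of measure $1/4$.
\end{proof}

\subsection{Extension to complex frequencies}

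The next lemma is a form of the classical two-constants theorem~\cite{garnett}. Related bounds on the extrapolation of response functions are studied in Ref.~\cite{gh}.

\begin{lemma}
\label{lem:prop}
Let $r\ge B$, and let $F$ be analytic in the upper half-plane with imaginary part of one sign. Let $\Psi$ be analytic in the upper half-disc of radius $r$, with $|\Psi|\le Q+|F|$ there and $|F(ir/2)|\le Q$. Suppose that $|\Psi|\le\eta Q$, with $\eta<1$, on a subset of $[-B/2,B/2]$ of measure at least $B/4$. Then
\[
|\Psi(z)|\le CQ\,\eta^{cB/r}\quad\text{for }|z-ir/2|\le r/4 .
\]
\end{lemma}

\begin{proof}
For the appropriate sign, $|F|^{1/2}\le\sqrt2\re(\mp iF)^{1/2}$. Hence $|\Psi/Q|^{1/2}$ has a harmonic majorant, which is at most $C$ on the stated disc by Harnack's inequality. It follows that $\log|\Psi/Q|$ is bounded above by the Poisson integral of its boundary values, and that their positive part contributes at most $C$. The given subset has harmonic measure at least $cB/r$, so it contributes at most $(cB/r)\log\eta$.
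\end{proof}

With $\eta=C\eps^{1/8}$ and $\eps\to0$, the conclusion is $\Psi=o(Q)$ whenever $r=o(\ell)$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that no constant $c$ works. There is then a sequence of admissible parameters and calibrations with
\begin{equation}
\Lambda=o\big(\ell^{3/4}(\ell+\gamma)^{1/4}\big).
\label{eq:contra}
\end{equation}
We pass to subsequences freely. Either $\Lambda=o(\ell)$, or $\Lambda/\ell$ is bounded below and $\gamma/\ell\to\infty$. In both cases $\eps\to0$ and $B=o(\ell)$. In the first this follows from $B\le\Lambda$, and in the second from $\eps\le(B/\gamma)^2$. Take $Z$ and $\tau$ from Lemma~\ref{lem:rigid}.

\emph{Step 1: $\tau\ell$ is bounded.} Otherwise, $r=\max\{B,1/|\tau|\}$ satisfies $r=o(\ell)$ and $1\le|\tau|r\le C$. Apply Lemma~\ref{lem:prop} to
\begin{equation}
\Psi=1/\tilde G-e^{-\tau z}(z-z_A),
\label{eq:Psi}
\end{equation}
with $F=1/\tilde G$ and $Q=C(r+\gamma)+|F(ir/2)|$. The conclusion $\Psi=o(Q)$ at $z=ir/2$ shows that $Q=O(r+\gamma)$. The Herglotz functions $F(r\zeta)/(r+\gamma)$ therefore have a locally uniform limit. By the identity theorem, this limit is $e^{-\tau'\zeta}(a_1\zeta+a_0)$, with $\tau'\ne0$ real and $(a_0,a_1)\ne0$. Such a function winds around the origin along the positive imaginary axis. Its imaginary part cannot stay nonnegative, which is a contradiction.

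\emph{Step 2: $\Lambda=o(\ell)$ is impossible.} In this case $\tau\Lambda\to0$. By Eq.~\eqref{eq:G}, the function~\eqref{eq:Psi} equals
\begin{align*}
\Psi={}&(Z-1)z+(\omega_A-Z\omega_0)-Z\cG J\\
&-(e^{-\tau z}-1)(z-\omega_A)-\tfrac{i\gamma}2e^{-\tau z}.
\end{align*}
Apply Lemma~\ref{lem:prop} with $r=\Lambda$, $F=Z\cG J$ and $Q=CQ_0$, where
\[
Q_0=|Z-1|\Lambda+|\omega_A-Z\omega_0|+\frac{ZJ(W)}\Lambda+|\tau|\Lambda^2+\gamma .
\]
The functions $\Psi(\Lambda\zeta)/Q_0$ tend to zero on a disc. Along a subsequence, they also converge to
\[
a_1\zeta+a_0-\cG\nu(\zeta)+a_2\zeta^2-i\gamma'/2 .
\]
Here the $a_n$ are real, $\gamma'\ge0$, $\nu$ is a positive measure on $[-1,1]$, and
\[
|a_0|+|a_1|+|a_2|+\gamma'+\nu([-1,1])=1.
\]
The limit vanishes identically. Since $\cG\nu\to0$ at infinity, this forces $a_0=a_1=a_2=\gamma'=0$, and then $\nu=0$. This contradicts the normalization.

\emph{Step 3: the remaining case is impossible.} Now Eq.~\eqref{eq:contra} reads $\Lambda^4=o(\ell^3\gamma)$. Choose $r\ge B$, with $r/\ell\to0$ so slowly that $\Lambda^4=o(r^3\gamma)$. Then $\tau r\to0$, $r/\gamma\to0$, and eventually $r\le\Lambda$.

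Apply Lemma~\ref{lem:prop} to $\tilde G-e^{\tau z}G_A$ and to $\tilde\Pi-e^{\tau z}\Pi_A$, with $F=\tilde G$ or $F=\tilde\Pi$ and $Q=C/\gamma+|F(ir/2)|$. As in Step~1, $Q=O(1/\gamma)$. Both $\gamma\tilde G(r\zeta)$ and $\gamma\tilde\Pi(r\zeta)$ then converge, locally uniformly in the upper half-plane, to constants with strictly negative imaginary part. At $\zeta=i$, the first limit gives $\int r\,d\tilde\rho/(y^2+r^2)\le C/\gamma$. Hence
\begin{equation}
\tilde\rho([-2\Lambda,2\Lambda])\le C\Lambda^2/(\gamma r).
\label{eq:mass}
\end{equation}

The second limit implies that $(\gamma/r)\,\tilde\rho*\tilde\rho$, in the variable $E/r$, converges vaguely to a positive multiple of Lebesgue measure. Thus $\tilde\rho*\tilde\rho$ gives mass at least $cr/\gamma$ to $[-r,r]$, even after any three points are removed.

Outside $W$, the measure $\tilde\rho$ consists of at most two point masses, because $1/G$ increases on each side of $W$. Pairs of frequencies that both lie outside $W$ therefore contribute at no more than three values of $E$. Every other pair with $|E|\le r$ lies in $[-2\Lambda,2\Lambda]^2$. With Eq.~\eqref{eq:mass}, we obtain
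\[
\frac{cr}\gamma\le\frac{C\Lambda^4}{\gamma^2r^2}.
\]
This contradicts $\Lambda^4=o(r^3\gamma)$ and completes the proof.

\end{document}
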